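\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\title{Perfect powers in sumsets and the height pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B\subseteq\{1,\ldots,N\}$ with $|B|\geq(\log N)^{\ep}$, and suppose that a positive proportion of the sums $a+b$ are $k$-th powers. We prove that $|A|\ll \log N/\log\log N$. This goes below the bound $\log N$ of Elsholtz--Wurzinger, under a weaker hypothesis. We also prove that $|A|\ll w(\log N)^{\ep}$ if the differences of $B$ have at most $w$ prime factors. For sumsets in the squares of a polynomial ring of odd characteristic, we determine the exact order of growth. The proofs use the third moment of the N\'eron--Tate pairing in a family of curves.
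\end{abstract}

\maketitle

\section{Introduction}

The \emph{sumset} of two sets $A,B$ of integers is $A+B=\{a+b:a\in A,\ b\in B\}$. The study of sumsets in the squares goes back to Euler. A well-known problem of Erd\H{o}s and Moser \cite[D15]{Guy} asks how large a set can be if any two of its elements add up to a square. The Uniformity Conjecture predicts an absolute bound \cite{AABL,SS}, but no such bound is known. In this paper, we give new unconditional bounds for sumsets that contain many $k$-th powers.

Throughout, $k\geq2$ and $N\geq 3$ are integers, and $[N]=\{1,\ldots,N\}$. Rivat, S\'ark\"ozy, and Stewart \cite{RSS} showed that a subset of $[N]$ as in the Erd\H{o}s--Moser problem has $O(\log N)$ elements. Gyarmati \cite{Gy} proved that
\begin{equation}\label{eq:Gy}
\min\{|A|,|B|\}\ll_k\log N
\end{equation}
whenever $A,B\subseteq[N]$ and $A+B$ consists of $k$-th powers. Elsholtz and Wurzinger studied summands of different sizes. The following is a special case of their result.

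\begin{thm}[\cite{EW}]\label{thm:EW}
Let $\ep>0$ and $A,B\subseteq[N]$. If $A+B$ consists of $k$-th powers and $|B|\geq(\log N)^\ep$, then $|A|\ll_{k,\ep}\log N$.
\end{thm}

These results come from Gallagher's larger sieve \cite{Ga}, where $\log N$ corresponds to the square-root barrier for character sums modulo $p$. A recent preprint \cite{Paley} bounds the clique number of the Paley graph by $O(p^{2/5})$ and treats sumsets by the same method. Through the sieve, estimates of this kind give a power saving in~\eqref{eq:Gy}. They concern two large sets with all or most of their sums in a subgroup, and we know of no analogue when one set has size $p^\ep$. Moreover, if only a small proportion of the sums are $k$-th powers, then a single prime gives no obstruction, because about $1/k$ of the sums are $k$-th power residues anyway. As far as we know, both parts of the following question have remained open.

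\begin{question}\label{q}
Can $\log N$ be replaced by $o(\log N)$ in Theorem~\ref{thm:EW}? Does $\min\{|A|,|B|\}=o(\log N)$ hold if only a positive proportion of the sums are $k$-th powers?
\end{question}

Our main result answers both parts affirmatively.

\begin{thm}\label{thm:main}
Let $\delta,\ep>0$ and $A,B\subseteq[N]$ with $|B|\geq(\log N)^\ep$. If $a+b$ is a $k$-th power for at least $\delta|A||B|$ pairs $(a,b)\in A\times B$, then
$$
|A|\ll_{k,\delta,\ep}\frac{\log N}{\log\log N}.
$$
\end{thm}

The bound is the maximal order of the number of prime factors of an integer up to $N$. It improves considerably when the differences of $B$ have fewer prime factors.

\begin{thm}\label{thm:w}
In the setting of Theorem~\ref{thm:main}, suppose that each nonzero difference of two elements of $B$ has at most $w$ distinct prime factors, where $w\geq1$. Then $|A|\ll_{k,\delta,\ep}w(\log N)^\ep$.
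\end{thm}

Splitting a set into two halves gives the following consequence for the Erd\H{o}s--Moser problem.

\begin{cor}\label{cor:EM}
Let $A\subseteq[N]$ and $w\geq 1$. Suppose that, for all distinct $a,a'\in A$, the sum $a+a'$ is a $k$-th power and $a-a'$ has at most $w$ distinct prime factors. Then $|A|\ll_{k,\ep}w(\log N)^\ep$ for each $\ep>0$.
\end{cor}

For comparison, descent and the theorem of Dimitrov, Gao, and Habegger \cite{DGH} give a bound that is independent of $N$ but exponential in $w$. We stress that we do not prove the conjectured absolute bound. Also, when all sums are $k$-th powers and only $\min\{|A|,|B|\}$ is of interest, the power saving mentioned above is stronger than Theorem~\ref{thm:main}.

\medskip

The method applies to shifted products as well. Versions of Diophantine tuples in which only some of the products are restricted were studied by Croot and Yip \cite{CY}.

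\begin{thm}\label{thm:prod}
Theorem~\ref{thm:main} remains true with $a+b$ replaced by $ab+n$, uniformly for integers $n$ with $0<|n|\leq N$.
\end{thm}

Finally, we consider polynomials over an algebraically closed field $\F$. Here there are no finite residue fields to sieve with. In characteristic zero, related problems for large $k$ can be treated by Mason--Stothers type inequalities \cite{TY}. In positive characteristic there need not be an absolute bound, and we determine the dependence on the degree.

\begin{thm}\label{thm:poly}
Let $\F$ be an algebraically closed field whose characteristic does not divide $k$, and let $d\geq1$. Let $A,B\subseteq\F[X]$ be finite sets of polynomials of degree at most $d$ such that $A+B$ consists of $k$-th powers. Suppose that $A\cup(-B)$ is not contained in a line $f+\F g$. Then
$$
\min\{|A|,|B|\}\ll_k d.
$$
If $q\geq3$ is a power of the characteristic and $k\mid q+1$, then there are such sets with $d=q+1$ and $|A|=|B|=q$.
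\end{thm}

In particular, for squares in a fixed odd characteristic, the largest value of $\min\{|A|,|B|\}$ has order exactly $d$. Lines have to be excluded because all constants are $k$-th powers.

All of these results come from one inequality. A tuple $T$ of elements of $B$ defines a curve, on which elements of $A$ give rational points. If there are many more points than the rank of the Jacobian, then their Gram matrix forces a certain third moment to be very negative. On the other hand, computing the pairing place by place shows that the average of this moment over $T$ is essentially a sum of squares. The use of the height pairing to count rational points goes back to Mumford \cite{Mu}, and positivity of third moments is a familiar device for spherical codes, as in Levenshtein's bounds \cite{Le}. The averaging over $T$ is what gives a bound linear in the rank.

\medskip

\textbf{Notation.} We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$. Subscripts indicate what $C$ may depend on. From Section~\ref{sec:prelim} on, all implied constants may depend on $k$ and on a parameter $t$ introduced there.

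\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the setup, the facts we need about the height pairing, and some elementary lemmas. In Section~\ref{sec:moment}, we prove the main inequality. In Section~\ref{sec:proofs}, we deduce Theorems~\ref{thm:main},~\ref{thm:w},~\ref{thm:prod}, and~\ref{thm:poly}.

\section{Preliminaries}\label{sec:prelim}

For the upper bounds we may replace $k$ by one of its prime factors, so we assume that $k$ is prime. Let $K$ be $\Q$ or $\F(X)$, with its usual absolute values $|\cdot|_v$ and logarithmic height $h$. For $K=\F(X)$ we take $|\cdot|_v=e^{-\operatorname{ord}_v}$, so that heights are integers. Let $\C_v$ be the completion of an algebraic closure of $K_v$. Put
$$
\Sigma=\{k,\infty\},\quad \psi(x)=\frac{x}{\log(x+2)}\quad\text{if }K=\Q;\qquad
\Sigma=\emptyset,\quad\psi(x)=x\quad\text{if }K=\F(X).
$$
For $\beta\in K^*$ we have $\sum_v\big|\log|\beta|_v\big|=2h(\beta)$. If $h(\beta)\leq L$ and $L\geq1$, then this sum has $O(\psi(L))$ nonzero terms.

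\subsection{Configurations and stars}
A \emph{configuration} consists of disjoint finite sets $A,B\subseteq K$, a bipartite graph $G\subseteq A\times B$, and elements $c_b,y_{ab}\in K^*$ such that
$$
y_{ab}^k=c_b(a-b)\qquad\text{for all }(a,b)\in G.
$$
It is \emph{degenerate} if $K=\F(X)$ and some $a\in A$ has four distinct neighbors such that all cross-ratios of these five points lie in $\F$. We let $w\geq1$ be any number such that each $c_b$, and each nonzero difference of two elements of $B$, is a unit at all but at most $w$ nonarchimedean places.

For a finite set $Y\subseteq K$, let $H(Y)$ be the maximum of $1$ and the heights of all cross-ratios of four distinct points of $Y$.

Fix an even integer $t=2s\geq4$. The letter $T$ always denotes a tuple $(b_1,\ldots,b_t)$ of distinct elements of $B$. Let $A_T$ be the set of common neighbors of $b_1,\ldots,b_t$. A \emph{star} is a pair $(a,T)$ with $a\in A_T$. For a star, put
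$$
z_a(x)=\frac1{x-a},\qquad \Delta_v(a,T)=\max_{i,j}|z_a(b_i)-z_a(b_j)|_v,\qquad h(a,T)=\sum_v\log\Delta_v(a,T).
$$
Thus $h(a,T)$ is the height of the projective point with coordinates $z_a(b_i)-z_a(b_j)$. Let $\beta_i$ be the image of $b_i$ under the M\"obius map that sends $a,b_1,b_2$ to $\infty,0,1$. The same projective point has coordinates $\beta_i-\beta_j$, one of which is $1$. Hence
\begin{equation}\label{eq:beta}
h(\beta_i-\beta_j)\leq h(a,T)\ll H(A\cup B).
\end{equation}
Each cross-ratio of four points of the star is a product of at most two ratios of coordinates, so its height is at most $2h(a,T)$. In particular, $h(a,T)\geq1$ in a nondegenerate configuration over $\F(X)$.

The places in $\Sigma$ need separate treatment. A configuration is \emph{separated} if, for each $v\in\Sigma$, there is a M\"obius map $u_v$ over $K$ with $|u_v|_v\leq1/2$ on $A$ and $k^2\leq|u_v|_v\leq\infty$ on $B$.

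\begin{lem}\label{lem:sep}
Suppose that $|G|\geq\delta|A||B|$, and that $|A|$ and $|B|$ are sufficiently large in terms of $k$ and $\delta$. Then there are $A'\subseteq A$ and $B'\subseteq B$ that induce a separated configuration with $\gg_\delta|A||B|$ edges.
\end{lem}

\begin{proof}
We may assume that $K=\Q$, and we treat the two places in turn. Order $\Q$ so that $v$-adic balls are intervals: use the usual order if $v=\infty$, and the lexicographic order of $k$-adic expansions if $v=k$. Cut each of $A$ and $B$ into $q$ consecutive blocks of nearly equal size. Put $\kappa=2k^3$. Call a pair of blocks $I\subseteq A$, $J\subseteq B$ \emph{close} if their $v$-adic distance is less than $\kappa\min\{\diam I,\diam J\}$.

Fix $I$, with diameter $\rho>0$. Every block $J$ close to $I$ meets a fixed ball of radius $(\kappa+1)\rho$. This ball is a union of $O(1)$ intervals of diameter less than $\rho$, and each of them meets at most two blocks $J$ with $\diam J\geq\rho$. By this and the symmetric argument, there are $O(q)$ close pairs. They cover $O(|A||B|/q)$ edges. So for a suitable $q\ll_\delta1$, some pair $(I,J)$ that is not close spans at least $\delta|A||B|/(2q^2)$ edges.

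Let $D>0$ be the distance between $I$ and $J$, and take $a_0\in I$ and $b_0\in J$. If $\diam I\leq D/\kappa$, take $u_v(x)=(x-a_0)/\lambda$ with $D/k^3<|\lambda|_v\leq D/k^2$. If $\diam J\leq D/\kappa$, take $u_v(x)=\lambda/(x-b_0)$ with $D/(2k)<|\lambda|_v\leq D/2$.
\end{proof}

\subsection{The height pairing}\label{sec:neron}
Let $C$ be a smooth projective curve of positive genus over $K$. The N\'eron--Tate pairing $(D,E)$ on $K$-rational divisors of degree zero is positive semidefinite and depends only on divisor classes. N\'eron \cite{Ne} proved that
\begin{equation}\label{eq:global}
(D,E)=-\sum_v\langle D,E\rangle_v
\end{equation}
when $D$ and $E$ have disjoint supports. We normalize the local symbols by $\langle\operatorname{div}f,E\rangle_v=-\log|f(E)|_v$.

We use the description of these symbols by potential theory. A \emph{disc} in $C$ over $\C_v$ is an open set with an analytic isomorphism $u$ onto the open unit disc. At the archimedean place we require $u$ to extend to a neighborhood of the closure. The Green function of the disc is
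$$
g(P,Q)=-\log|u(P)-u(Q)|_v\qquad\text{or}\qquad g(P,Q)=\log\bigg|\frac{1-u(P)\overline{u(Q)}}{u(P)-u(Q)}\bigg|,
$$
according as $v$ is nonarchimedean or archimedean. Consider a family of disjoint discs of one of the following two kinds.
\begin{enumerate}
\item[(a)] The place $v$ is nonarchimedean, and the discs are the components of the complement of a skeleton $\Gamma$ in the Berkovich curve. We allow $\Gamma$ to have infinite rays. For $P$ in a disc, $\mu_P$ is the unit mass at the boundary point of that disc.
\item[(b)] The place $v$ is archimedean, and there are finitely many discs, with disjoint closures. For $P$ in a disc, $\mu_P$ is the harmonic measure of $P$ on the boundary of that disc.
\end{enumerate}
Put $g(P,Q)=0$ for points in different discs, and extend $g$ and $\mu$ additively to divisors. For $D,E$ of degree zero with disjoint supports in the discs, we have
\begin{equation}\label{eq:local}
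\langle D,E\rangle_v=g(D,E)+\mathcal E_v(\mu_D,\mu_E).
\end{equation}
Here $\mathcal E_v$ is the energy pairing on measures of total mass zero, which is positive semidefinite. In case (a), this is the decomposition of the symbol on a semistable model into an intersection number and a term on the reduction graph \cite{CR,Zh}; see \cite{BPR} for skeleta. In case (b), the potential of $E$ is the sum of $g(\cdot,E)$ and the potential of $\mu_E$. The latter is harmonic in each disc, so its value at $D$ is its integral against $\mu_D$.

Formulas~\eqref{eq:global} and~\eqref{eq:local} also hold for $D=E$, with the following convention \cite[Section 5]{Gr}. Choose $f\in K(C)$ with a simple zero at each point of the support of $D$, and at every place put
\begin{equation}\label{eq:reg}
g(P,P)=\lim_{Q\to P}\big(g(P,Q)+\log|f(Q)|_v\big).
\end{equation}

Write $\|\mu\|^2=\mathcal E_v(\mu,\mu)$. In case (a), the energy of a difference of two unit masses is an effective resistance, so
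\begin{equation}\label{eq:res}
\|\delta_\xi-\delta_{\xi'}\|^2\leq\operatorname{dist}_\Gamma(\xi,\xi').
\end{equation}
In case (b), if $P,Q$ lie in the same disc and $|u(P)|,|u(Q)|\leq1/2$, then
\begin{equation}\label{eq:arch}
\|\mu_P-\mu_Q\|\ll|u(P)-u(Q)|.
\end{equation}
Indeed, the potential $\phi$ of $\mu=\mu_P-\mu_Q$ is harmonic in the disc and has Dirichlet integral $2\pi\|\mu\|^2$. The interior gradient estimate gives $\|\mu\|^2=\phi(P)-\phi(Q)\ll|u(P)-u(Q)|\,\|\mu\|$.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:matrix}
Let $M$ be the Gram matrix of finitely many vectors $\Xi_a$ in a real inner product space. Write $M=\Lambda-F$, where $\Lambda$ is the diagonal part of $M$.
\begin{enumerate}
\item If $\|\Xi_a\|^2\leq\lambda$ for all $a$, then $\tr M^3\leq-2\tr F^3+9\lambda^2\tr M$.
\item Suppose that a subspace $V$ satisfies $\operatorname{dist}(\Xi_a,V)^2\leq\|\Xi_a\|^2/2$ for all $a$. Then $(\tr M)^3\leq8(\dim V)^2\tr M^3$.
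\end{enumerate}
\end{lem}

\begin{proof}
(1) We have
$$
-\tr F^3=\tr M^3-3\tr(M^2\Lambda)+2\tr\Lambda^3\geq\tr M^3-3\lambda\tr M^2.
$$
Now apply $3\lambda x^2\leq(x^3+9\lambda^2x)/2$ to each eigenvalue $x\geq0$ of $M$.

(2) Let $M_1$ be the Gram matrix of the projections to $V$. Then $M-M_1$ is positive semidefinite, so $\tr M^3\geq\tr M_1^3$. The matrix $M_1$ has at most $\dim V$ nonzero eigenvalues, and their sum is at least $\frac12\tr M$. H\"older's inequality completes the proof.
\end{proof}

For $\tau:B\to\C$ and $T=(b_1,\ldots,b_t)$, put
$$
\tau[T]=\prod_{i\text{ even}}\tau(b_i)\prod_{i\text{ odd}}\overline{\tau(b_i)}.
$$

\begin{lem}\label{lem:pos}
If $|\tau|\leq1$, then $\operatorname{Re}\sum_T\tau[T]\geq-O(|B|^s)$.
\end{lem}

\begin{proof}
Let $\sigma=|\sum_b\tau(b)|$. We remove the condition that the $b_i$ are distinct by inclusion--exclusion over the partitions of $\{1,\ldots,t\}$. The partition into singletons contributes $\sigma^t$. A partition with $j<t$ singletons has at most $(t-j)/2$ other parts, so it contributes $O(\sigma^j|B|^{(t-j)/2})$. If $\sigma$ exceeds a large constant times $|B|^{1/2}$, then $\sigma^t$ dominates and the real part is positive. Otherwise every term is $O(|B|^s)$.
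\end{proof}

\section{A third moment inequality for the height pairing}\label{sec:moment}

In this section, we show that the stars in a large configuration have small height on average.

\begin{prop}\label{prop:key}
Consider a separated nondegenerate configuration with $|A|\leq n$, $|B|\leq m$, and $H(A\cup B)\leq L$. Let $R=\min\{\psi(L),w\}$. Then
$$
\frac1{m^t}\sum_T\sum_{a\in A_T}\big(1+h(a,T)\big)\ll LR+nL^2m^{2-s/3}.
$$
\end{prop}

Note that $1\ll R\ll L$. If $|A|\leq1$, the proposition follows from~\eqref{eq:beta}. For the rest of the section, we assume that $|A|\geq2$.

\subsection{The Gram matrix}
Fix $T$ with $A_T\neq\emptyset$, and put $e_i=(-1)^i$. Let $C_T$ be the smooth projective model of
$$
y^k=\prod_{i=1}^t\big(c_{b_i}(x-b_i)\big)^{e_i}.
$$
The map $\pi:C_T\to\mathbb P^1$ given by $x$ is branched exactly at $b_1,\ldots,b_t$, so $C_T$ has genus $(k-1)(t-2)/2\geq1$. Each $a\in A_T$ gives a rational point and a rational divisor of degree zero:
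$$
P_a=\Big(a,\prod_iy_{ab_i}^{e_i}\Big),\qquad D_a=kP_a-\pi^*(a).
$$
Since $\sum e_i=0$, sending $a,b_1,b_2$ to $\infty,0,1$ and dividing $y$ by $y(P_a)$ gives the equation
\begin{equation}\label{eq:model}
y^k=\prod_{i=1}^t(x-\beta_i)^{e_i}
\end{equation}
for $C_T$ over $K$.

For each place $v$, we choose an open disc $U_v(a)\subseteq\mathbb P^1$ containing $a$, on which each $(x-b_i)/(x-b_1)$ has an analytic $k$-th root. Its preimage is then a union of $k$ discs, which we call \emph{sheets}.

If $v\notin\Sigma$, let $\mathcal H_v$ be the convex hull of $T$ in the Berkovich projective line. Let $U_v(a)$ be the component of its complement that contains $a$. The residue characteristic is not $k$, so every analytic function without zeros on an open disc has a $k$-th root. Thus $\pi^{-1}(\mathcal H_v)$ is a skeleton, and we use it in case (a) of Section~\ref{sec:neron}.

If $v\in\Sigma$, let $U_v(a)=\{|u_v|_v<1\}$. For $b\in B$, the binomial series for $(1-u_v/u_v(b))^{1/k}$ converges on this disc, because $|u_v(b)|_v\geq k^2$. This gives the required roots. For $v=\infty$, we use the $k$ sheets in case (b). For $v=k$, we use a skeleton that has the $k$ sheets among the components of its complement. Such a skeleton exists because the genus is positive.

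In all cases, the complement of $U_v(a)$ has the form $\{x:|z_a(x)-z_0|_v\leq r_v(a)\}$, and $r_v(a)=\Delta_v(a,T)$ for $v\notin\Sigma$. The Green function of $U_v(a)$ with pole at $a$ is
\begin{equation}\label{eq:green}
g_v(a,x)=\log\frac{|z_a(x)-z_0|_v}{r_v(a)}.
\end{equation}
For distinct $a,a'\in A_T$, define
$$
\Lambda_T(a)=\sum_v\log r_v(a),\qquad F_T(a,a')=\sum_{v:\ a'\in U_v(a)}\epsilon_v(a,a')\,g_v(a,a').
$$
Here $\epsilon_v(a,a')$ is $1$ if $P_a$ and $P_{a'}$ lie on the same sheet, and $-1/(k-1)$ otherwise. We regard $\Lambda_T$ as a diagonal matrix, and we put $F_T(a,a)=0$ and $M_T=\Lambda_T-F_T$.

Let $\mu_{v,a}$ be the measure $\mu_{D_a}$ at $v$. We will see in the proof of Lemma~\ref{lem:rank} that it vanishes for almost all $v$. Consider the vector
$$
\Xi_a=\frac1{\sqrt{k(k-1)}}\big(D_a,(\mu_{v,a})_v\big)
$$
in the orthogonal sum of the real inner product spaces defined by $(\cdot,\cdot)$ and the $\mathcal E_v$.

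\begin{lem}\label{lem:gram}
The Gram matrix of $(\Xi_a)_{a\in A_T}$ is $M_T$, and
$$
1+h(a,T)\ll\Lambda_T(a)\ll L.
$$
Moreover, $g_v(a,a')\ll L$ for $v\in\Sigma$ and $a'\in A\setminus\{a\}$.
\end{lem}

\begin{proof}
By~\eqref{eq:global} and~\eqref{eq:local}, the inner product of $\Xi_a$ and $\Xi_{a'}$ is $-\frac1{k(k-1)}\sum_vg(D_a,D_{a'})$. Suppose that $a\neq a'$. If $a'\notin U_v(a)$, the term at $v$ is zero. Otherwise, $D_a$ has one point on each sheet, with coefficient $k-1$ on the sheet of $P_a$ and $-1$ on the others. Hence
$$
g(D_a,D_{a'})=k(k-1)\epsilon_v(a,a')g_v(a,a').
$$
For $a=a'$, take $f=x-a$ in~\eqref{eq:reg}. Then~\eqref{eq:green} gives $g(D_a,D_a)=-k(k-1)\log r_v(a)$. This proves the first assertion.

If $K=\F(X)$, then $\Lambda_T(a)=h(a,T)\geq1$, and we are done by~\eqref{eq:beta}. Suppose that $K=\Q$. Clearly $r_\infty(a)\geq\Delta_\infty(a,T)/2$. At $v=k$, the larger disc $\{|u_k|_k<k^2\}$ also avoids $B$, and its complement has radius $r_k(a)/k^2$ in the coordinate $z_a$. So $r_k(a)\geq k^2\Delta_k(a,T)$. It follows that $\Lambda_T(a)\geq h(a,T)+\log2$.

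For the upper bounds, let $v\in\Sigma$ and $a'\in A\setminus\{a\}$. Since $|u_v|_v\leq1/2$ on $A$, we have $g_v(a,a')\geq\log(5/4)$. By~\eqref{eq:green} and the triangle inequality,
$$
\tfrac12|z_a(b_2)-z_a(b_1)|_v\leq r_v(a)\leq4|z_a(a')-z_a(b_1)|_v,\qquad |z_a(a')-z_0|_v\leq5|z_a(a')-z_a(b_1)|_v.
$$
The quotient $(z_a(a')-z_a(b_1))/(z_a(b_2)-z_a(b_1))$ is a cross-ratio of $a,a',b_1,b_2$, so its absolute value is at most $e^L$. Therefore $r_v(a)\leq4e^L\Delta_v(a,T)$ and $g_v(a,a')\leq L+\log10$. Together with~\eqref{eq:beta}, this proves the lemma.
\end{proof}

\subsection{A lower bound from descent}
Next we show that the vectors $\Xi_a$ lie near a space of dimension $O(R)$.

\begin{lem}\label{lem:rank}
We have $(\tr M_T)^3\ll R^2\tr M_T^3$.
\end{lem}

\begin{proof}
There is a set $S\supseteq\Sigma$ of $O(R)$ places outside which, in a suitable equation for $C_T$, the leading constant is a unit and the branch points are integral with distinct reductions. Indeed, equation~\eqref{eq:model} and inequality~\eqref{eq:beta} give such a set of size $O(\psi(L))$. The original equation, translated by $b_1$, gives one of size $O(w)$.

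The Jacobian $J$ of $C_T$ has good reduction outside $S$. Let $\zeta$ be a primitive $k$-th root of unity and $K'=K(\zeta)$. The kernel of $1-\zeta$ on $J$ is generated by differences of ramification points, so it is the constant group $(\mathbb Z/k)^{t-2}$ over $K'$. Descent by $1-\zeta$ (see \cite{PS}) embeds $J(K')/(1-\zeta)J(K')$ into $K'(S,k)^{t-2}$. Here $K'(S,k)$ is the group of classes in $K'^*/K'^{*k}$ whose valuations outside $S$ are divisible by $k$; its dimension over $\F_k$ is $O(|S|+1)$. Hence $J(K')/kJ(K')$ has dimension $O(R)$. By the Mordell--Weil and Lang--N\'eron theorems, the height pairing factors through a finitely generated quotient of $J(K')$. So the first components of the $\Xi_a$ span a space of dimension $O(R)$.

We now treat the local components. Let $\eta\in(0,1)$ be a small constant.

Suppose that $v\notin\Sigma$. Let $\mathcal H_v^0$ be the subtree of $\mathcal H_v$ spanned by the vertices of degree at least $3$, and let $\ell_v$ be its length. This does not depend on the coordinate, and $\ell_v=0$ for $v\notin S$. In the coordinate of~\eqref{eq:model}, each such vertex corresponds to a disc with center $\beta_i$ and radius $|\beta_i-\beta_j|_v$. As $\beta_1=0$, we get $\ell_v\ll\max_{i\neq j}\big|\log|\beta_i-\beta_j|_v\big|$. By~\eqref{eq:beta},
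\begin{equation}\label{eq:length}
\sum_{v\notin\Sigma}\ell_v\ll h(a,T)\qquad\text{for every }a\in A_T.
\end{equation}
For a point $\xi$ of the skeleton, put $\mu(\xi)=k\delta_\xi-\sum_\sigma\delta_{\sigma\xi}$, where $\sigma$ runs over the deck transformations of $\pi$. Then $\mu_{v,a}=\mu(\xi)$, where $\xi$ is the boundary point of the sheet of $P_a$.

If $\ell_v=0$ or $\pi(\xi)\notin\mathcal H_v^0$, then some direction at $\pi(\xi)$ contains exactly one $b_i$. The reduction of the function defining the cover then has a simple zero or pole, so it is not a $k$-th power. Thus $\xi$ is the only point above $\pi(\xi)$, and $\mu_{v,a}=0$.

Otherwise $\xi$ lies in $\pi^{-1}(\mathcal H_v^0)$, a graph with $O(1)$ edges and total length at most $k\ell_v$. Choose $O(1/\eta)$ points in this graph so that every point is within $\eta\ell_v$ of one of them. By~\eqref{eq:res}, the corresponding measures span a space that is within squared distance $O(\eta\ell_v)$ of every $\mu_{v,a}$.

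For $v=k$, the measure $\mu_{v,a}$ depends only on the sheet of $P_a$, so it takes at most $k$ values. For $v=\infty$, choose a $\sqrt\eta$-net in the part $|u_v|\leq1/2$ of each sheet. By~\eqref{eq:arch}, this gives a space of dimension $O(1/\eta)$ within squared distance $O(\eta)$ of every $\mu_{v,a}$.

Let $V$ be the sum of all these spaces. Then $\dim V\ll R/\eta$. By~\eqref{eq:length} and Lemma~\ref{lem:gram},
$$
\operatorname{dist}(\Xi_a,V)^2\ll\eta\big(1+h(a,T)\big)\ll\eta\|\Xi_a\|^2.
$$
We take $\eta$ sufficiently small in terms of $k$ and $t$, and apply Lemma~\ref{lem:matrix}(2).
\end{proof}

\subsection{Averaging over the curves}
We now let $T$ vary. We extend $F_T$ and $M_T$ by zero to matrices indexed by $A$.

\begin{lem}\label{lem:avg}
We have $\sum_T\tr F_T^3\geq-O(n^3L^3m^{s+6})$.
\end{lem}

\begin{proof}
The main point is that each entry of $F_T$ is a positive combination of products over $T$.

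\begin{claim}\label{claim:product}
Let $a,a'\in A$ be distinct. There are finitely many weights $\lambda_j\geq0$ and functions $\tau_j:B\to\C$, with $|\tau_j|\leq1$ and $\sum_j\lambda_j\ll m^2L$, such that
$$
F_T(a,a')=\sum_j\lambda_j\tau_j[T]\qquad\text{for all }T.
$$
\end{claim}

\begin{poc}
Let $B_0$ be the set of common neighbors of $a$ and $a'$. We may assume that $|B_0|\geq t$. All our functions will be supported on $B_0$, so it suffices to consider tuples $T$ from $B_0$.

Fix a place $v$. Let $U$ be an open disc containing $a$ and $a'$. Let $B_U\subseteq B_0\setminus U$ be a nonempty set such that $(x-b)/(x-b')$ has an analytic $k$-th root on $U$ for all $b,b'\in B_U$. Fix $b_0\in B_U$. For each $b\in B_U$, fix a $k$-th root $\phi_b$ of $c_b(x-b)/(c_{b_0}(x-b_0))$ on $U$. Then
$$
\omega(a,b)=\frac{y_{ab}}{y_{ab_0}\phi_b(a)}
$$
is a $k$-th root of unity. If $T$ is a tuple from $B_U$, then $P_a$ lies on the sheet
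$$
y=\prod_i\omega(a,b_i)^{e_i}\prod_i\phi_{b_i}(x)^{e_i}
$$
over $U$, and similarly for $a'$. Identify the $k$-th roots of unity in $\C_v$ with those in $\C$. Put $\tau_U(b)=\omega(a,b)/\omega(a',b)$ for $b\in B_U$, and $\tau_U(b)=0$ otherwise. Then
\begin{equation}\label{eq:sign}
\epsilon_U[T]:=\frac1{k-1}\sum_{j=1}^{k-1}\tau_U^j[T]
\end{equation}
vanishes unless $T$ is a tuple from $B_U$. In that case it is $1$ if $P_a$ and $P_{a'}$ lie on the same sheet over $U$, and $-1/(k-1)$ otherwise.

For $v\in\Sigma$, take $U=\{|u_v|_v<1\}$ and $B_U=B_0$. The term of $F_T(a,a')$ at $v$ is $g_v(a,a')\epsilon_U[T]$. The weight $g_v(a,a')$ is positive and independent of $T$, and it is $O(L)$ by Lemma~\ref{lem:gram}.

For $v\notin\Sigma$, we work in the coordinate $z=z_a$. For distinct $b,b'\in B_0$, take the smallest closed disc containing $z(b)$ and $z(b')$. Let $\mathcal D$ be the family of those discs that do not contain $z(a')$. For the disc $D\in\mathcal D$ defined by $b,b'$, put
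$$
\gamma(D)=\log\bigg|\frac{z(a')-z(b)}{z(b')-z(b)}\bigg|_v>0.
$$
This depends only on $D$, and it decreases as $D$ grows. The members of $\mathcal D$ that contain $D$ form a chain. Put $\lambda(D)=\gamma(D)-\gamma(D^+)$, where $D^+$ is the next disc in this chain, and put $\lambda(D)=\gamma(D)$ if there is none. Let $U(D)$ be the complement of $D$, and let $B_{U(D)}=\{b\in B_0:z(b)\in D\}$. We show that the term of $F_T(a,a')$ at $v$ equals
\begin{equation}\label{eq:tele}
\sum_{D\in\mathcal D}\lambda(D)\epsilon_{U(D)}[T].
\end{equation}

Let $D_T$ be the smallest closed disc containing all $z(b_i)$, that is, the complement of $U_v(a)$. Only discs $D\supseteq D_T$ contribute to~\eqref{eq:tele}. If $z(a')\in D_T$, there are none, and both quantities vanish. Otherwise $D_T\in\mathcal D$. For each $D\supseteq D_T$ in $\mathcal D$, we have $a,a'\in U(D)\subseteq U_v(a)$, and so $\epsilon_{U(D)}[T]=\epsilon_v(a,a')$. The weights of these discs add up to $\gamma(D_T)=g_v(a,a')$, as required.

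Finally, each $\gamma(D)$ has the form $\log^+|\chi|_v$, where $\chi$ is a cross-ratio of $a,a',b,b'$. Summing over $v$ and over $b,b'$ shows that the total weight from the places outside $\Sigma$ is at most $m^2L$. The claim now follows from~\eqref{eq:sign}.
\end{poc}

Since $F_T$ has zero diagonal, $\tr F_T^3$ is the sum of $F_T(a_1,a_2)F_T(a_2,a_3)F_T(a_3,a_1)$ over distinct $a_1,a_2,a_3\in A$. Fix such a triple and expand the three factors by Claim~\ref{claim:product}. We have $\tau[T]\tau'[T]\tau''[T]=(\tau\tau'\tau'')[T]$. So Lemma~\ref{lem:pos} shows that the sum of the product over $T$ is at least $-O((m^2L)^3m^s)$. There are at most $n^3$ triples, and the lemma follows.
\end{proof}

We can now prove the main inequality.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $Z=m^{-t}\sum_T\tr M_T$. By Lemma~\ref{lem:gram}, it suffices to bound $Z$. There are at most $m^t$ tuples $T$, so H\"older's inequality and Lemma~\ref{lem:rank} give
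$$
\frac{Z^3}{R^2}\ll\frac1{m^t}\sum_T\tr M_T^3.
$$
By Lemma~\ref{lem:matrix}(1), Lemma~\ref{lem:gram}, and Lemma~\ref{lem:avg}, the right-hand side is $\ll L^2Z+n^3L^3m^{6-s}$. Therefore $Z\ll LR+nLR^{2/3}m^{2-s/3}$. Since $R\ll L$, the proposition follows.
\end{proof}

\section{Bounds on sumsets and product sets}\label{sec:proofs}

We first apply Proposition~\ref{prop:key} to dense configurations. The difficulty is that a typical star may have much smaller height than the whole configuration. We avoid this by passing to an extremal subset.

\begin{thm}\label{thm:general}
Let $\delta,\ep\in(0,1]$, and let $H$ be sufficiently large in terms of $k,\delta,\ep$. Consider a nondegenerate configuration with $H(A\cup B)\leq H$, $|B|\geq H^\ep$, and $|G|\geq\delta|A||B|$. Then
$$
|A|\ll_{k,\delta,\ep}\min\{\psi(H),wH^\ep\}.
$$
\end{thm}

\begin{proof}
Implied constants in this proof may depend on $k,\delta,\ep$. We may assume that $|A|$ is large. By Lemma~\ref{lem:sep}, after decreasing $\delta$, we may assume that the configuration is separated and that $|B|\geq H^{\ep/2}$. Put
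$$
n=|A|,\qquad m=|B|,\qquad s=\lceil6+12/\ep\rceil,\qquad t=2s,\qquad\alpha=\ep/4.
$$
Then $3/(t-3)\leq\ep/8$ and $m^{2-s/3}\leq H^{-2}$.

For $Y\subseteq A\cup B$, let $d_Y(a)$ be the number of neighbors of $a$ in $Y$, and put
$$
\nu(Y)=\frac1n\sum_{a\in A\cap Y}\Big(\frac{d_Y(a)}m\Big)^t.
$$
Choose $Y$ to maximize $\nu(Y)/H(Y)^\alpha$. Write $\nu=\nu(Y)$ and $L=H(Y)\leq H$. By convexity $\nu(A\cup B)\geq\delta^t$, so
\begin{equation}\label{eq:nu}
\nu\geq\delta^t(L/H)^\alpha.
\end{equation}
Let $\theta=c(L/H)^{3/(t-3)}$, where $c>0$ is a small constant.

\begin{claim}
At least $\nu nm^t/4$ stars $(a,T)$ in $Y$ satisfy $1+h(a,T)\geq\theta L$.
\end{claim}

\begin{poc}
The set $Y$ contains $\nu nm^t$ tuples $(a,b_1,\ldots,b_t)$ in which $a$ is adjacent to every $b_i$. At most $t^2nm^{t-1}$ of them have a repeated $b_i$. By~\eqref{eq:nu}, this is at most $\nu nm^t/4$ for large $H$.

Suppose that the claim fails. Then at least $\nu nm^t/2$ stars in $Y$ have $1+h(a,T)<\theta L$; in particular, $\theta L>1$. At least $\nu nm^{t-3}/2$ of these share the same $b_1,b_2,b_3$. Let $Y'$ be the set of all their vertices. By convexity,
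$$
\nu(Y')\geq(\nu/2)^{t/(t-3)}.
$$
The M\"obius map that sends $b_1,b_2,b_3$ to $0,1,\infty$ sends every point of $Y'$ to a point of height at most $2\theta L$. So $H(Y')\leq C\theta L$ for an absolute constant $C$. The choice of $Y$ gives $\nu(Y')\leq(C\theta)^\alpha\nu$. With~\eqref{eq:nu}, we obtain
$$
(C\theta)^\alpha\geq\tfrac14\nu^{3/(t-3)}\geq\tfrac14\delta^4(L/H)^{3\alpha/(t-3)}.
$$
This says that $(Cc)^\alpha\geq\delta^4/4$, which is false for small $c$.
\end{poc}

Apply Proposition~\ref{prop:key} to the configuration induced on $Y$, and divide by $L$. By the claim,
$$
\nu\theta n\ll\min\{\psi(L),w\}+n/H.
$$
By~\eqref{eq:nu}, we have $\nu\theta\gg(L/H)^{\ep/2}\geq H^{-1/2}$. So the term $n/H$ can be absorbed into the left-hand side, and
$$
n\ll(H/L)^{\ep/2}\min\{\psi(L),w\}.
$$
Since $\psi(L)/\sqrt L\ll\psi(H)/\sqrt H$, this proves the theorem.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main},~\ref{thm:w}, and~\ref{thm:prod}}
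We may assume that $\delta,\ep\leq1$ and that $N$ is large.

For Theorems~\ref{thm:main} and~\ref{thm:w}, use the disjoint sets $A$ and $-B$, with all $c_b=1$. Join $a$ to $-b$ when $a+b$ is a $k$-th power. All cross-ratios have height at most $H=\log(4N^2)$, and $|B|\geq H^{\ep/2}$. Both theorems follow from Theorem~\ref{thm:general}.

For Theorem~\ref{thm:prod}, write $ab+n=b\,(a-b^*)$, where $b^*=-n/b$. Use the sets $A$ and $B^*=\{b^*:b\in B\}$, with $c_{b^*}=b$. Join $a$ to $b^*$ when $ab+n$ is a nonzero $k$-th power. At most $|A|$ pairs have $ab+n=0$, so there are at least $\delta|A||B|/2$ edges. To make the sets disjoint, delete each common element from one of the two sets, chosen independently at random. Each edge survives with probability at least $1/4$, so some choice leaves at least $\delta|A||B|/8$ edges. In particular, it leaves a positive proportion of each set. All cross-ratios have height $O(\log N)$, and Theorem~\ref{thm:general} applies again. \qed

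\subsection{Proof of Theorem~\ref{thm:poly}}
Replace $B$ by $-B$, so that every difference $a-b$ is a $k$-th power. We may assume that $\min\{|A|,|B|\}\geq Cd$, where $C$ is large in terms of $k$. Choose disjoint subsets of $A$ and $B$, each of size $\lfloor\min\{|A|,|B|\}/2\rfloor$. With the complete bipartite graph and all $c_b=1$, they form a configuration whose cross-ratios have height at most $2d$. If it is nondegenerate, we apply Theorem~\ref{thm:general} with $\delta=\ep=1$ and with $H$ a large constant times $d$. This gives the required bound.

Suppose that it is degenerate. Then there are $a_0\in A$, distinct $b_1,\ldots,b_4\in B$, and a M\"obius map $\phi$ over $K$ such that $\phi(a_0)=\infty$ and $\phi(b_i)=\beta_i\in\F$. The curve~\eqref{eq:model} with $t=4$ is defined over $\F$ and has genus $k-1\geq1$, so all its points over $\F(X)$ are constant. It has such a point above $\phi(a)$ for each $a\in A$. Hence $\phi(A)\subseteq\mathbb P^1(\F)$. Since $-1$ is a $k$-th power, we can exchange the roles of the two sets, using $b_1$ and four elements of $A\setminus\{b_1\}$. This gives $\phi(B)\subseteq\mathbb P^1(\F)$.

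Write $\phi(x)=e+\lambda/(x-a_0)$ with $e\in K$ and $\lambda\in K^*$. If $e\in\F$, then $A\cup B\subseteq a_0+\F\lambda$, contrary to the hypothesis. So $e=e'/e''$ with coprime polynomials $e',e''$, and $h(e)\geq1$. For $a\in A\setminus\{a_0\}$, we have
$$
(a-a_0)\big(\phi(a)e''-e'\big)=\lambda e''.
$$
Thus $\lambda e''$ is a nonzero polynomial of degree at most $d+h(e)$. Its divisors $\phi(a)e''-e'$ are pairwise coprime, and all but at most one have degree $h(e)$. Hence $(|A|-2)h(e)\leq d+h(e)$. This gives $|A|\leq d+3$, a contradiction.

It remains to give the example. Let $q\geq3$ be a power of the characteristic, and put
$$
A=\{(X+u)^{q+1}:u\in\F,\ u^q=u\},\qquad B=\{u'(X^q-X)-u'^2:u'\in\F,\ u'^q=-u'\}.
$$
Both sets have $q$ elements, of degree at most $q+1$. For such $u$ and $u'$,
$$
(X+u+u')^{q+1}=(X+u+u')(X^q+u-u')=(X+u)^{q+1}+u'(X^q-X)-u'^2.
$$
So $A+B$ consists of $(q+1)$-th powers. Finally, $(X+u)^{q+1}=X^{q+1}+u(X^q+X)+u^2$, so no three elements of $A$ lie on a line. \qed

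\end{document}
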